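\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{kurzweil}{Kurzweil's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bad}{\mathbf{BA}}
\newcommand{\well}{\mathbf{WA}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\overset{\textrm{def}}{=}}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}

\title[Bad approximability from two rates]{A short proof of
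  Ram{\'i}rez's characterization of bad approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ram{\'i}rez proved that a vector is well approximable if and only if
  some shift makes it inhomogeneously approximable at all monotone
  divergent rates at once. We give a direct proof that needs neither a
  series criterion nor best approximations. The point is to use just
  two rates, the second built from the solutions of the first. The
  same method gives the accompanying measure-zero theorem, and the
  versions with weights and with higher exponents.
\end{abstract}

\maketitle

\section{Informal introduction}
\label{sec:intro}

Write $\norm{z}$ for the distance from $z\in\RR^d$ to $\ZZ^d$ in the
supremum norm, and let $\NN=\set{1,2,\dots}$. The \emph{well
  approximable} and \emph{badly approximable} vectors form the sets
\begin{equation*}
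  \well \defeq \set*{x\in\RR^d : \inf_{q\in\NN} q\,\norm{qx}^d = 0}
  \qquad\textrm{and}\qquad \bad \defeq \RR^d\setminus\well.
\end{equation*}
One can also tell these sets apart by watching how quickly
$\norm{nx+y}$ becomes small for various shifts $y$.
Kurzweil~\cite{Kurzweil} did this by fixing a rate of approximation
and then taking a random shift. Prompted by a question of S.~Velani,
F.~A.~Ram{\'i}rez~\cite{Ramirez} asked instead for a single shift that
serves all monotone divergent rates. He found that such a shift exists
precisely when $x\in\well$.

His proof passes through the series
\begin{equation}\label{eq:series}
  \sum_{n\geq\ell}\,\min_{\ell\leq m\leq n}\norm{mx+y}^d
  \qquad (\ell\in\NN).
\end{equation}
He shows that $y$ serves all rates exactly when all of these converge,
and he compares the series for different $\ell$. For $x\in\bad$, he
then regroups the terms along the best inhomogeneous approximations and
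bounds the gaps between those from below. B.~Li and
B.~Wang~\cite{LiWang} have extended the theorem to matrices, starting
from analogues of the same series and the same three preliminary
lemmas.

This note shows that none of that preparation is needed. If $y$ serves
all rates, then it serves $\eps n^{-1/d}$. Use the resulting solutions
as the breakpoints of a step function. This is again a monotone
divergent rate, so it too has a solution, and \emph{the distance from
  that solution to the next breakpoint is a good denominator for $x$}.
For the converse we keep Ram{\'i}rez's choice of shift, and check
straight from the definition that it works.

\section{Statement of results}
\label{sec:results}

We use the notation of~\cite{Ramirez}. Fix $d\in\NN$. The monotone
divergent rates are the members of
\begin{equation*}
  \calD \defeq \set*{\psi:\NN\to\RR_{\geq 0} :
    \psi \textrm{ is non-increasing and }
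    \textstyle\sum_n\psi(n)^d=\infty}.
\end{equation*}
Put
\begin{equation*}
  W(\psi) \defeq \set*{(x,y)\in\RR^d\times\RR^d :
    \norm{nx+y}<\psi(n) \textrm{ for infinitely many } n\in\NN}
\end{equation*}
and
\begin{equation*}
  \Pi \defeq \bigcap_{\psi\in\calD}W(\psi),
\end{equation*}
and write $\pi(x,y)=x$. We recall the classical result for comparison
only.

\begin{kurzweil}[\cite{Kurzweil}]
  A vector $x$ lies in $\bad$ if and only if, for each $\psi\in\calD$,
  we have $(x,y)\in W(\psi)$ for almost every $y\in\RR^d$.
\end{kurzweil}

Our main purpose is to reprove the following, which we do
in~\S\ref{sec:proof}.

\begin{theorem}[{\cite[Theorem~2.1]{Ramirez}}]\label{thm}
  We have $\pi(\Pi)=\well$. Equivalently, $x\in\bad$ if and only if
  there is no $y\in\RR^d$ with $(x,y)\in\Pi$.
\end{theorem}

The step functions in the proof also determine the measure of $\Pi$
and of its fibers
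\begin{equation*}
  \Phi(x)\defeq\set{y : (x,y)\in\Pi}
  \qquad\textrm{and}\qquad
  \Theta(y)\defeq\set{x : (x,y)\in\Pi}.
\end{equation*}

\begin{theorem}[\cite{Ramirez,LiWang}]\label{thm2}
  The set $\Pi$ is a Lebesgue null subset of $\RR^{2d}$, and in
  particular is Lebesgue measurable. For all $x,y\in\RR^d$, the fibers
  $\Phi(x)$ and $\Theta(y)$ are Lebesgue null subsets of $\RR^d$.
\end{theorem}

\begin{remark*}
  The assertions about $\Pi$ and $\Phi(x)$
  are~\cite[Theorem~2.2]{Ramirez}, proved there using coanalytic sets,
  ergodicity, and Kurzweil's Theorem. The assertion about $\Theta(y)$
  is due to Li and Wang~\cite[Theorem~1.3]{LiWang}, who draw on the
  metric theory of uniform approximation. In~\S\ref{sec:thm2} all
  three come from one union bound.
\end{remark*}

Weights are treated in~\S\ref{sec:weights}, and higher exponents
in~\S\ref{sec:exponents}. No proof below relies on a result from the
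references.

\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}

\begin{proof}[Proof that $\pi(\Pi)\subseteq\well$]
  Let $(x,y)\in\Pi$ and $\eps>0$. The function
  $n\mapsto\eps n^{-1/d}$ lies in $\calD$. So, starting from $N_0=1$,
  we can choose integers $N_k\geq 2N_{k-1}$ with
  \begin{equation}\label{eq:first}
    \norm{N_kx+y}<\eps N_k^{-1/d} \qquad (k\geq 1).
  \end{equation}
  Define a non-increasing step function by
  \begin{equation}\label{eq:step}
    \psi(n) \defeq \eps N_k^{-1/d}
    \qquad\textrm{for}\quad N_{k-1}\leq n<N_k.
  \end{equation}
  Each step contributes $\eps^d(1-N_{k-1}/N_k)\geq\eps^d/2$ to
  $\sum_n\psi(n)^d$, so $\psi\in\calD$. Hence there are $k\geq1$ and
  $1\leq n<N_k$ with
  \begin{equation}\label{eq:second}
    \norm{nx+y}<\eps N_k^{-1/d}.
  \end{equation}
  Let $q=N_k-n$, so that $1\leq q<N_k$. By~\eqref{eq:first},
  \eqref{eq:second}, and the triangle inequality,
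  \begin{equation*}
    q\,\norm{qx}^d < N_k\parens*{2\eps N_k^{-1/d}}^d = (2\eps)^d.
  \end{equation*}
  As $\eps$ was arbitrary, $x\in\well$.
\end{proof}

\begin{proof}[Proof that $\well\subseteq\pi(\Pi)$]
  Let $x\in\well$. For each $m\in\NN$ we have
  \begin{equation}\label{eq:multiples}
    \inf_{q\geq m} q\,\norm{qx}^d
    \leq \inf_{q\geq 1} mq\,\norm{mqx}^d
    \leq m^{d+1}\inf_{q\geq 1} q\,\norm{qx}^d = 0,
  \end{equation}
  so there are natural numbers $q_1\leq q_2\leq\cdots$ with
  $\norm{q_jx}\leq 2^{-j}q_j^{-1/d}$. Let $a_j\in\ZZ^d$ be a nearest
  integer point to $q_jx$, and put
  \begin{equation*}
    y \defeq \sum_{j\geq 1}(a_j-q_jx)
    \qquad\textrm{and}\qquad
    Q_k \defeq q_1+\dots+q_k.
  \end{equation*}
  Modulo $\ZZ^d$, adding $Q_kx$ to $y$ cancels its first $k$ terms, so
  \begin{equation}\label{eq:tail}
    \norm{Q_kx+y} \leq \sum_{j>k}2^{-j}q_j^{-1/d}
    \leq 2^{-k}q_{k+1}^{-1/d}.
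  \end{equation}
  Suppose that $(x,y)\notin W(\psi)$ for some $\psi\in\calD$. Then
  there is $K\in\NN$ such that $\psi(Q_k)\leq\norm{Q_kx+y}$ for all
  $k\geq K$. Since $\psi$ is non-increasing and $Q_{k+1}-Q_k=q_{k+1}$,
  \begin{equation*}
    \sum_{n\geq Q_K}\psi(n)^d
    \leq \sum_{k\geq K}q_{k+1}\,\psi(Q_k)^d
    \overset{\eqref{eq:tail}}{\leq} \sum_{k\geq K}2^{-kd} < \infty,
  \end{equation*}
  a contradiction. Therefore $(x,y)\in\Pi$.
\end{proof}

This proves Theorem~\ref{thm}. There were no cases to distinguish: the
argument covers rational $x$, and it covers shifts with $nx+y\in\ZZ^d$
for some $n$, for which the sequence of best approximations terminates.

\begin{remark*}
  The shift $y$ and the times $Q_k$ in the second half are
  Ram{\'i}rez's; only the verification has been shortened. Subtracting
  two inhomogeneous approximations to get a homogeneous one is
  classical, and he applies it to consecutive best approximations.
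  Rates that are constant on long blocks are also familiar from work on
  Kurzweil's Theorem (see, for example,~\cite{Fayad,Tseng}). The first
  half has close relatives in uniform approximation. N.~Moshchevitin
  and V.~Neckrasov~\cite{MN}, following Khintchine, characterize bad
  approximability in that setting. In particular, for $x\in\bad$ and
  small $\eps$, only shifts in $\ZZ x+\ZZ^d$ are uniformly approximable
  at the rate $\eps N^{-1/d}$ (see also~\cite{KN}). The simplification
  here comes from feeding the solutions of one rate into the definition
  of the next, so that the hypothesis itself hands us the two points to
  subtract.
\end{remark*}

\begin{remark}\label{rem:general}
  The proof uses only that $\norm{\cdot}$ defines a complete
  translation-invariant metric on $\RR^d/\ZZ^d$, and that the exponent
  $d$ is positive. Indeed, let $G$ be any abelian group with such a
  metric, and let $\abs{z}$ be the distance from $z$ to $0$. For $s>0$,
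  let $\calD_s$ be the set of non-increasing $\psi:\NN\to\RR_{\geq0}$
  with $\sum_n\psi(n)^s=\infty$. Replace $\norm{\cdot}$ by
  $\abs{\cdot}$ and the exponent $d$ by $s$ throughout, and take
  $y=-\sum_jq_jx$, summed in $G$. The same lines then show that the
  following are equivalent for $x\in G$:
  \begin{enumerate}
  \item[(a)] $\inf_{q\in\NN}q\,\abs{qx}^s=0$;
  \item[(b)] there is $y\in G$ such that, for every $\psi\in\calD_s$,
    we have $\abs{nx+y}<\psi(n)$ for infinitely many $n\in\NN$.
  \end{enumerate}
  By~\eqref{eq:multiples}, the infimum in (a) may be replaced by a
  lower limit.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}
\label{sec:thm2}

\begin{proof}
  For $\eps>0$ and $N\in\NN$, consider the open set
  \begin{equation*}
    E_N(\eps) \defeq \bigcup_{1\leq n<N}
    \set*{(x,y) : \norm{nx+y}<\eps N^{-1/d}}.
  \end{equation*}
  Suppose $(x,y)\notin E_N(\eps)$ for infinitely many $N$. Put $N_0=1$,
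  choose $N_k\geq 2N_{k-1}$ from among these $N$, and define
  $\psi\in\calD$ by~\eqref{eq:step}. Then $\norm{nx+y}<\psi(n)$ has no
  solutions, so $(x,y)\notin\Pi$. Thus $\Pi$ lies in a
  $\ZZ^{2d}$-periodic Borel set:
  \begin{equation}\label{eq:singular}
    \Pi\subseteq E \defeq
    \bigcap_{j\in\NN}\,\liminf_{N\to\infty}E_N(1/j).
  \end{equation}

  For $n\in\NN$, both $y\mapsto nx+y$ and $x\mapsto nx+y$ preserve
  Lebesgue measure on $\RR^d/\ZZ^d$. So every vertical or horizontal
  fiber of $E_N(\eps)$ meets $[0,1)^d$ in measure at most
  $N(2\eps N^{-1/d})^d=(2\eps)^d$. By Fatou's Lemma, the same bound
  holds for the fibers of $\liminf_N E_N(\eps)$. Hence all fibers of
  $E$ are null, and $E$ is null by Fubini's Theorem. Since Lebesgue
  measure is complete, the theorem follows from~\eqref{eq:singular}.
\end{proof}

\begin{remark*}
  The inclusion~\eqref{eq:singular} says that pairs in $\Pi$ are
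  singular. This was observed by Li and Wang~\cite[Lemma~3.1]{LiWang},
  who deduce it from their version of~\eqref{eq:series} together with
  Olivier's theorem on monotone series.
\end{remark*}

\section{Weighted approximation}
\label{sec:weights}

Let $r=(r_1,\dots,r_d)$ have non-negative entries with sum $1$, let
$I=\set{i : r_i>0}$, and define $\norm{\cdot}_r$ by
\begin{equation*}
  \norm{z}_r^d \defeq \max_{i\in I}\norm{z_i}^{1/r_i}.
\end{equation*}
(As usual, a coordinate of weight zero imposes no condition.) Define
$\well(r)$ and $\Pi_r$ by putting $\norm{\cdot}_r$ in place of
$\norm{\cdot}$ in the definitions of $\well$ and $\Pi$. This is the
setting of S.~Harrap's version of Kurzweil's Theorem~\cite{Harrap}. We
recover~\cite[Theorems~5.2 and~5.3]{Ramirez}.

\begin{theorem}\label{thm:weighted}
  We have $\pi(\Pi_r)=\well(r)$. Moreover, $\Pi_r$ and all of its
  vertical and horizontal fibers are Lebesgue null.
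\end{theorem}

\begin{proof}
  Let $s=\max_{i\in I}1/r_i$. The exponents $1/(sr_i)$ lie in $(0,1]$,
  so
  \begin{equation*}
    \abs{z} \defeq \max_{i\in I}\norm{z_i}^{1/(sr_i)}
  \end{equation*}
  gives a complete translation-invariant metric on $G=(\RR/\ZZ)^I$. We
  have $\abs{z}=\norm{z}_r^{d/s}$, and $\psi\mapsto\psi^{d/s}$ is a
  bijection from $\calD$ to $\calD_s$. The first assertion is therefore
  a case of Remark~\ref{rem:general}. The argument of~\S\ref{sec:thm2}
  gives the second, because the set
  $\set{z\in\RR^d/\ZZ^d : \norm{z}_r<\delta}$ has measure at most
  $\prod_{i\in I}2\delta^{dr_i}\leq(2\delta)^d$.
\end{proof}

\section{Higher irrationality exponents}
\label{sec:exponents}

J.~Tseng~\cite{Tseng} extended Kurzweil's Theorem to higher exponents,
and~\cite[\S6]{Ramirez} does the same for Theorem~\ref{thm}. For
$\sigma\geq 1/d$, put
\begin{equation*}
  \sigma\well \defeq
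  \set*{x\in\RR^d : \liminf_{q\to\infty}q^\sigma\norm{qx}=0}
  \qquad\textrm{and}\qquad
  \sigma\Pi \defeq \bigcap_{\psi\in\calD_{1/\sigma}}W(\psi).
\end{equation*}

\begin{theorem}\label{thm:exponents}
  We have $\pi(\sigma\Pi)=\sigma\well$. Moreover, $\sigma\Pi$ and all
  of its vertical and horizontal fibers are Lebesgue null.
\end{theorem}

\begin{remark*}
  In~\cite{Ramirez} the class of rates is written as
  $\set{\psi^\sigma : \psi\in\calD}$, which equals $\calD_{1/\sigma}$
  when $d=1$. For general $d$ we use $\calD_{1/\sigma}$, since this is
  the class that matches the series in the proof given there, and that
  reduces to $\calD$ when $\sigma=1/d$.
\end{remark*}

\begin{proof}
  For the first assertion, apply Remark~\ref{rem:general} with
  $G=\RR^d/\ZZ^d$ and $s=1/\sigma$. Since $1/\sigma\leq d$, we have
  $\calD\subseteq\calD_{1/\sigma}$ and so $\sigma\Pi\subseteq\Pi$. The
  second assertion now follows from Theorem~\ref{thm2}.
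\end{proof}

\end{document}
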